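\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\renewcommand{\gg}{\gamma}
\newcommand{\gd}{\delta}
\newcommand{\gw}{\omega}
\newcommand{\gs}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\osc}{\mathrm{osc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{Dowker spaces of size $\aleph_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\subjclass[2020]{03E35, 03E50, 54D15, 54G20}
\keywords{Dowker space, Martin's Axiom, P-ideal dichotomy, tower, oscillation}

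\begin{abstract}
We construct Dowker spaces of size $\aleph_1$ from two new hypotheses. The first is compatible with Martin's Axiom and an arbitrarily large continuum. The second is $\fp=\aleph_1$. It follows that if the continuum is at most $\aleph_2$ and there is no Dowker space of size $\aleph_1$, then $\gw_2$ is inaccessible in $L$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Dowker space} is a normal Hausdorff space whose product with the unit interval is not normal. Rudin \cite{rudin:zfc} constructed one in ZFC, and conjectured that ZFC provides one of the least possible size, $\aleph_1$ \cite{rudin:conjectures}. ZFC examples are known of size $\fc$ \cite{balogh}, of size $\aleph_{\gw+1}$ \cite{kojmanshelah}, and recently of size $\aleph_2$ \cite{pspace}. Examples of size $\aleph_1$ have been obtained from a Suslin tree \cite{rudin:suslin}, CH \cite{jkr}, $\clubsuit$ \cite{decaux}, a Luzin set \cite{todorcevic:partitions}, and the stick principle or $\Diamond(\fb)$ \cite{rst}. Each of these hypotheses contradicts $\mathrm{MA}_{\aleph_1}$, and the examples of Bell \cite{bell} and Weiss \cite{weiss} that are compatible with Martin's Axiom have size $\fc$. One might therefore hope to refute the conjecture with a modest forcing axiom, such as those isolated by Chodounsk\'y and Zapletal \cite{cz}. The following notion is an obstacle.

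\begin{definition}
\label{approxdefinition}
An \emph{approximating family} for a set $Z$ is a family $\cA$ of at most $\aleph_1$ many functions from $Z$ to $\gw_1$ with the following property. For every set $E\subset Z$ of size at most $\aleph_1$ there is an injection $\phi\colon E\to\gw_1$ whose restriction to each countable subset of $E$ extends to an element of $\cA$.
\end{definition}

\noindent We prove that an approximating family for the cardinal $2^{\aleph_1}$ yields a hereditarily normal Dowker space of size $\aleph_1$ (Theorem~\ref{maintheorem}). Such a family exists in every c.c.c.\ extension of a model of CH by a poset of size at most $2^{\aleph_1}$ (Corollary~\ref{cccorollary}). So a Dowker space of size $\aleph_1$ is consistent with Martin's Axiom and an arbitrarily large continuum (Corollary~\ref{macorollary}). To our knowledge, no such space was previously known in any model of $\mathrm{MA}_{\aleph_1}$. The family also exists whenever $2^{\aleph_1}=\aleph_2$ and $\gw_2$ is not inaccessible in $L$ (Corollary~\ref{lcorollary}).

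Our second construction needs only the equality $\fp=\aleph_1$, and it produces a locally countable Dowker space of size $\aleph_1$ and countable extent (Theorem~\ref{towertheorem}). This equality follows from each hypothesis listed in the first paragraph except the Suslin tree. It also follows from $2^{\aleph_0}<2^{\aleph_1}$ and from $\fb=\aleph_1$. It is optimal in the presence of the P-ideal dichotomy, where a space of this kind exists if and only if $\fp=\aleph_1$ (Theorem~\ref{pidtheorem}). In particular, the axiom YPFA of \cite{cz} rules out such spaces.

Together, the two constructions give a large cardinal lower bound: \emph{if $\fc\leq\aleph_2$ and there is no Dowker space of size $\aleph_1$, then $\gw_2$ is inaccessible in $L$} (Theorem~\ref{lowerboundtheorem}). We do not settle Rudin's conjecture in ZFC, and both of our hypotheses fail under PFA (Theorem~\ref{pfatheorem}).

Several ingredients are borrowed. The topological framework of Section~\ref{spacesection} comes from de Caux \cite{decaux}, Watson \cite{watson} and Balogh \cite{balogh}. Balogh's space rests on a combinatorial lemma of Rudin \cite{rudin:twoproblems} about sets of size $\fc$, and Theorem~\ref{maintheorem} amounts to proving that lemma for a set of size $\aleph_1$. Where those authors enumerate countable structures in type $\fc$, we use Moore's oscillation theorem \cite{moore}; the idea of combining oscillations with Kronecker's theorem is Moore's as well. The filters of Section~\ref{towersection} take over the role of the almost disjoint guessing sets of Rinot and Shalev \cite{rinotshalev}. Towers were used to build colorings on $\gw_1$, for a different purpose, by Peng \cite{peng}.

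Our set theoretic terminology follows \cite{jech}, and the facts we use about $\fp$ and $\fb$ can be found in \cite{blass}. Limit ordinals are nonzero. The elements of a finite set $a$ of ordinals are listed increasingly as $a(0),a(1),\dots$. For a real number $t$, we write $\|t\|$ for its distance from the nearest integer. A space has \emph{countable extent} if its closed discrete subsets are countable. Given an increasing open cover $\langle U_n\colon n\in\gw\rangle$ of a space, call a set \emph{bounded} if it is contained in some $U_n$. By Dowker's theorem \cite{dowker}, a normal Hausdorff space is a Dowker space if and only if, for some such cover, it is not a countable union of bounded closed sets.

\section{Spaces from filters}
\label{spacesection}

Both of our spaces have the following form.

\begin{definition}
A \emph{filter system} on a set $Y$ is a sequence $\cF=\langle F_x\colon x\in Y\rangle$ of filters on $Y$, each containing all cofinite sets. The improper filter is allowed. For $A\subset Y$ let
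$$\partial A=\{x\in Y\colon Y\setminus A\notin F_x\}.$$
For $U\subset Y\times\gw$ let $U_n=\{y\colon\langle y,n\rangle\in U\}$. The space $X(\cF)$ is the set $Y\times\gw$, in which $U$ is open if $U_n\in F_x$ for all $n\in\gw$ and $x\in U_{n+1}$.
\end{definition}

\noindent Thus a set $C$ is closed exactly when $\partial C_n\subset C_{n+1}$ for all $n$. Points are closed, and the sets $Y\times n$ form an increasing open cover. Say that $c\colon Y\to 2$ \emph{uniformizes} $f\colon Y\to 2$ if $\{y\colon c(y)=f(x)\}\in F_x$ for all $x\in Y$. Call a set $A\subset Y$ \emph{discrete} if $A\cap\partial A=\emptyset$. The next two theorems are essentially in \cite{balogh}; we include their short proofs.

\begin{theorem}
\label{normaltheorem}
If every function $f\colon Y\to 2$ can be uniformized, then $X(\cF)$ is hereditarily normal.
\end{theorem}

\begin{proof}
Let $H,K\subset X(\cF)$ be sets with $\bar H\cap K=H\cap\bar K=\emptyset$. We have to separate them by open sets.

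Fix $n\in\gw$ and define sets $A_m\subset Y$ for $m\leq n$ by downward recursion. Let $A_n=H_n$. Given $A_{m+1}$, let $c$ uniformize its characteristic function, and put $A_m=c^{-1}\{1\}\setminus(\bar K)_m$. Each $A_m$ is disjoint from $(\bar K)_m$. If $x\in A_{m+1}$, then both $c^{-1}\{1\}$ and $Y\setminus(\bar K)_m$ are in $F_x$, and so $A_m\in F_x$. If $x\notin A_{m+1}$, then $c^{-1}\{0\}\in F_x$, and so $x\notin\partial A_m$.

It follows that $U^n=\bigcup_{m\leq n}A_m\times\{m\}$ is open, and that its union with the part of $\bar H$ above level $n$ is closed. Thus $U^n$ is an open set which contains $H_n\times\{n\}$ and whose closure misses $K$. Symmetrically, find an open set $V^n\supset K_n\times\{n\}$ whose closure misses $H$. The open sets $\bigcup_n(U^n\setminus\bigcup_{j\leq n}\overline{V^j})$ and $\bigcup_n(V^n\setminus\bigcup_{j\leq n}\overline{U^j})$ separate $H$ and $K$.
\end{proof}

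\begin{theorem}
\label{dowkertheorem}
If $X(\cF)$ is normal and $Y$ is not a countable union of discrete sets, then $X(\cF)$ is a Dowker space.
\end{theorem}

\begin{proof}
Let $I$ be the $\gs$-ideal generated by the discrete sets. For every $A\subset Y$ the set $A\setminus\partial A$ is discrete, so $A\notin I$ implies $\partial A\notin I$. Any countable closed cover of $X(\cF)$ has a member $C$ with $C_0\notin I$. By induction $C_n\notin I$ for all $n$, and so $C$ is not bounded with respect to the cover $\langle Y\times n\colon n\in\gw\rangle$.
\end{proof}

\section{Oscillation}
\label{oscsection}

Everything in this section is proved in ZFC. Given functions $s,t$ into $\gw$ defined on a finite set $F$ of ordinals, let $\osc(s,t;F)$ be the number of pairs $\xi<\xi'$ of consecutive elements of $F$ such that $s(\xi)\leq t(\xi)$ and $s(\xi')>t(\xi')$. We use the following properties of the lower trace of minimal walks.

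\begin{theorem}[Moore {\cite[Sections 2 and 4]{moore}}]
\label{mooretheorem}
There are functions $e_\gb\colon\gb\to\gw$ for $\gb<\gw_1$ and finite sets $L(\ga,\gb)\subset\ga$ for $\ga\leq\gb<\gw_1$, with $L(\gb,\gb)=\emptyset$, such that the following hold for $\osc(\ga,\gb)=\osc(e_\ga,e_\gb;L(\ga,\gb))$.
\begin{enumerate}
\item If $\gb<\gg$, then $e_\gb$ and $e_\gg$ differ at only finitely many points of $\gb$.
\item If $0<\ga<\gb\leq\gg$ and all elements of $L(\gb,\gg)$ are below all elements of $L(\ga,\gb)$, then $L(\ga,\gg)=L(\gb,\gg)\cup L(\ga,\gb)$.
\item If $\nu$ is a limit ordinal, then $\min L(\ga,\nu)$ tends to $\nu$ as $\ga$ tends to $\nu$.
\item Let $P\subset[\gw_1]^k$ be an uncountable family of pairwise disjoint sets, let $B\subset\gw_1$ be uncountable, and let $n\in\gw$. Then there are $a\in P$ and $\gb_0,\dots,\gb_n\in B$ above $\max a$ such that $\osc(a(i),\gb_t)=\osc(a(i),\gb_0)+t$ for all $i<k$ and $t\leq n$.
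\end{enumerate}
\end{theorem}

Fix these objects. Fix also real numbers $\theta_{\ga,d}\in(0,1/100)$, for $\ga<\gw_1$ and $d\in\gw$, which together with $1$ are linearly independent over the rationals.

\begin{definition}
For $d\in\gw$ and $\ga<\gb<\gw_1$, let $h_d(\ga,\gb)=1$ if $\|\theta_{\ga,d}\cdot\osc(\ga,\gb)\|>1/4$, and let $h_d(\ga,\gb)=0$ otherwise.
\end{definition}

\noindent Note that if $i\in 2$ and $\|\theta_{\ga,d}\cdot\osc(\ga,\gb)-i/2\|<1/4$, then $h_d(\ga,\gb)=i$.

\begin{theorem}
\label{densitytheorem}
Let $P\subset[\gw_1]^k$ be an uncountable family of pairwise disjoint sets and let $B\subset\gw_1$ be uncountable. Let $m\in\gw$, let $r>0$, and let $u_{i,d}$ for $i<k$, $d<m$ be real numbers. There are $a\in P$ and $\gb\in B$ above $\max a$ such that for all $i<k$ and $d<m$,
$$\|\theta_{a(i),d}\cdot\osc(a(i),\gb)-u_{i,d}\|<r.$$
\end{theorem}

\begin{proof}
For $a\in P$ consider the point $\theta_a=\langle\theta_{a(i),d}\colon i<k,d<m\rangle$ of the torus $(\mathbb{R}/\mathbb{Z})^{k\times m}$ with the maximum metric. By Kronecker's theorem and compactness, there is $n$ such that every point of the torus is at distance less than $r$ from one of $0,\theta_a,\dots,n\theta_a$. Thinning $P$, assume that one $n$ works for all $a\in P$. Take $a,\gb_0,\dots,\gb_n$ from Theorem~\ref{mooretheorem}(4), and let $v_t$ be the point with coordinates $\theta_{a(i),d}\cdot\osc(a(i),\gb_t)$. Then $v_t=v_0+t\theta_a$ for $t\leq n$, so some $v_t$ is at distance less than $r$ from $u$.
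\end{proof}

The first construction needs only the following consequence, which is the familiar property behind Moore's L-space.

\begin{corollary}
\label{patterncorollary}
For $P$ and $B$ as above and every $\chi\colon k\to 2$, there are $a\in P$ and $\gb\in B$ above $\max a$ such that $h_0(a(i),\gb)=\chi(i)$ for all $i<k$.
\end{corollary}

The second construction needs to control several large ordinals at once. This is possible provided that each coloring $h_d$ is used with only one of them. Moreover, the witnesses can be taken from a countable list prepared in advance.

\begin{theorem}
\label{networktheorem}
Let $A\subset\gw_1$ be uncountable and $\eps<\gw_1$. There are a countable limit ordinal $\nu>\eps$ and a countable family $\Sigma$ of subsets of $A\cap\nu$, each of order type $\gw$ and cofinal in $\nu$, with the following property. Whenever $D\subset\gw$ is finite, and $\gg_d\in\gw_1\setminus\nu$ and $\chi_d\in 2$ are given for $d\in D$, there is $\gs\in\Sigma$ such that all but finitely many $\ga\in\gs$ satisfy $h_d(\ga,\gg_d)=\chi_d$ for every $d\in D$.
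\end{theorem}

\begin{proof}
Let $M$ be a countable elementary submodel of a large structure containing $A$, $\eps$ and the objects fixed above. Let $\nu=M\cap\gw_1$.

\begin{claim}
Let $A'\in M$ be an uncountable subset of $A$, let $m\in\gw$, and let $u\in\mathbb{Q}^m$. The ordinals $\ga\in A'\cap\nu$ satisfying $\|\theta_{\ga,d}\cdot\osc(\ga,\nu)-u_d\|<1/100$ for all $d<m$ are cofinal in $\nu$.
\end{claim}

\begin{proof}
Suppose that they are all below some $\xi<\nu$. Let $B$ be the set of all $\gb<\gw_1$ for which no $\ga\in A'\cap[\xi,\gb)$ satisfies $\|\theta_{\ga,d}\cdot\osc(\ga,\gb)-u_d\|<1/100$ for all $d<m$. This set belongs to $M$ and contains $\nu$, so it is uncountable. That contradicts Theorem~\ref{densitytheorem} for $k=1$, applied to $A'\setminus\xi$ and $B$.
\end{proof}

For each triple $A',m,u$ choose a set $\gs(A',m,u)$ of such ordinals, of order type $\gw$ and cofinal in $\nu$. Let $\Sigma$ consist of these countably many sets.

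Let $D$, $\gg_d$ and $\chi_d$ be given, and choose $m$ with $D\subset m$. The set $F=\bigcup_{d\in D}L(\nu,\gg_d)$ is a finite subset of $\nu$, so it belongs to $M$. Let $N=100(|F|+1)$. By elementarity there is an uncountable set $A'\subset A$ in $M$, lying above $F$, on which the function $e_\ga\restriction F$ and the numbers $q_d=\lfloor N\theta_{\ga,d}\rfloor/N$ for $d<m$ do not depend on $\ga$. For $d\in D$, the number
$$t_d=\osc(e_\ga,e_{\gg_d};L(\nu,\gg_d))\leq|F|$$
is then the same for all $\ga\in A'$. Put $u_d=\chi_d/2-t_dq_d$ for $d\in D$, and $u_d=0$ for the other $d<m$. We check that $\gs=\gs(A',m,u)$ works.

By Theorem~\ref{mooretheorem}(1) and (3), for all but finitely many $\ga\in\gs$ the set $L(\ga,\nu)$ lies above $F$, and $e_\nu$ agrees on it with every $e_{\gg_d}$. Fix such an $\ga$ and $d\in D$. By Theorem~\ref{mooretheorem}(2), $L(\ga,\gg_d)$ consists of $L(\nu,\gg_d)$ followed by $L(\ga,\nu)$. At most one oscillation occurs where these two parts meet. Thus
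$$\osc(\ga,\gg_d)=t_d+\osc(\ga,\nu)+j\qquad\text{for some }j\in 2.$$
Writing $\theta=\theta_{\ga,d}$, we obtain
$$\|\theta\cdot\osc(\ga,\gg_d)-\chi_d/2\|\leq\|\theta\cdot\osc(\ga,\nu)-u_d\|+t_d|\theta-q_d|+\theta<3/100.$$
Therefore $h_d(\ga,\gg_d)=\chi_d$.
\end{proof}

\section{Approximating families: consequences}

To use Theorem~\ref{normaltheorem} on a set $Y$ of size $\aleph_1$, we must uniformize $2^{\aleph_1}$ many functions, and each uniformization shrinks the filters. However, a decomposition of $Y$ into countably many discrete sets can refer to only $\aleph_1$ many of these functions. An approximating family lets us treat those as if they had been indexed by countable ordinals from the start.

\begin{theorem}
\label{maintheorem}
If there is an approximating family for $2^{\aleph_1}$, then there is a hereditarily normal Dowker space of size $\aleph_1$.
\end{theorem}

\begin{proof}
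Let $Y=\gw_1\times\gw_1\times\gw_1$. The existence of an approximating family for a set depends only on its cardinality, so we can fix an approximating family $\{a_\iota\colon\iota<\gw_1\}$ for the set $2^Y$ of all functions from $Y$ to $2$. For $f\in 2^Y$ and $y=\langle\xi,\gb,\iota\rangle\in Y$ define
$$c_f(y)=\begin{cases}h_0(a_\iota(f),\gb)&\text{if }\xi\leq a_\iota(f)<\gb,\\ f(y)&\text{otherwise.}\end{cases}$$
Let $F_x$ be the filter generated by the cofinite sets and the sets $\{y\colon c_f(y)=f(x)\}$ for $f\in 2^Y$, and let $\cF=\langle F_x\colon x\in Y\rangle$. Then $c_f$ uniformizes $f$, so $X(\cF)$ is hereditarily normal by Theorem~\ref{normaltheorem}. By Theorem~\ref{dowkertheorem}, it remains to show that $Y$ is not a countable union of discrete sets.

Suppose that $g\colon Y\to\gw$ is a function with discrete fibers. For each $x\in Y$ there are finite sets $H(x)\subset 2^Y$ and $K(x)\subset Y$ such that
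\begin{itemize}
\item[$(*)$] no $y\in Y\setminus K(x)$ satisfies both $g(y)=g(x)$ and $c_f(y)=f(x)$ for all $f\in H(x)$.
\end{itemize}
Let $E=\bigcup_{x\in Y}H(x)$, and let $\phi\colon E\to\gw_1$ be an injection as in Definition~\ref{approxdefinition}. For each $\gb<\gw_1$ choose $\iota(\gb)$ such that $a_{\iota(\gb)}$ agrees with $\phi$ on the countable set $\{f\in E\colon\phi(f)<\gb\}$. For $\xi\leq\gb$ write $y(\xi,\gb)=\langle\xi,\gb,\iota(\gb)\rangle$. For $f\in E$ we then have
\begin{equation}
\label{twocases}
c_f(y(\xi,\gb))=\begin{cases}f(y(\xi,\gb))&\text{if }\phi(f)<\xi,\\ h_0(\phi(f),\gb)&\text{if }\xi\leq\phi(f)<\gb.\end{cases}
\end{equation}

\begin{claim}
There are a number $n$, a finite set $R\subset E$, a function $s\colon R\to 2$, a stationary set $S\subset\gw_1$, and uncountable sets $B_\xi\subset\gw_1\setminus\xi$ for $\xi\in S$, such that whenever $\xi\in S$, $\gb\in B_\xi$ and $y=y(\xi,\gb)$, the following hold:
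\begin{enumerate}
\item $g(y)=n$;
\item $\{f\in H(y)\colon\phi(f)<\xi\}=R$;
\item $f(y)=s(f)$ for all $f\in R$.
\end{enumerate}
\end{claim}

\begin{proof}
Fix a limit ordinal $\xi$. Only countably many $f\in E$ have $\phi(f)<\xi$. So the three items determine one of countably many triples $\langle n,R,s\rangle$ for each $\gb\geq\xi$, and a single triple $\langle n_\xi,R_\xi,s_\xi\rangle$ occurs for all $\gb$ in an uncountable set $B_\xi$. The finite set $\phi''R_\xi$ is bounded below $\xi$. By the pressing down lemma, the triple is constant on a stationary set.
\end{proof}

For each $\xi\in S$ choose a point $x_\xi=y(\xi,\gb)$ with $\gb\in B_\xi$. The finite set $\phi''(H(x_\xi)\setminus R)$ is contained in $\gw_1\setminus\xi$. Form $p_\xi$ by adding to it one more countable ordinal, larger than its elements, than $\xi$, and than the second coordinates of all points of $K(x_\xi)$. Since $\min p_\xi\geq\xi$, there are an uncountable set $S'\subset S$, a number $k$ and a function $\chi\colon k\to 2$ such that
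\begin{itemize}
\item the sets $p_\xi$ for $\xi\in S'$ are pairwise disjoint and have size $k$;
\item if $\xi\in S'$, $f\in H(x_\xi)\setminus R$ and $\phi(f)=p_\xi(i)$, then $f(x_\xi)=\chi(i)$.
\end{itemize}
The second item can be arranged because $\phi$ is injective.

Let $\xi_0=\min S$. Corollary~\ref{patterncorollary} gives $\xi\in S'$ and $\gb\in B_{\xi_0}$ above $\max p_\xi$ such that $h_0(p_\xi(i),\gb)=\chi(i)$ for all $i<k$. Let $x=x_\xi$ and $y=y(\xi_0,\gb)$. Then $g(y)=n=g(x)$, and $y\notin K(x)$ because $\gb>\max p_\xi$. Now let $f\in H(x)$, and apply \eqref{twocases}. If $f\in R$, then $\phi(f)<\xi_0$, and so
$$c_f(y)=f(y)=s(f)=f(x).$$
If $f\notin R$, then $\phi(f)=p_\xi(i)$ for some $i<k$. In this case $\xi_0\leq\xi\leq\phi(f)<\gb$, and so
$$c_f(y)=h_0(p_\xi(i),\gb)=\chi(i)=f(x).$$
Thus the points $x$ and $y$ violate $(*)$.
\end{proof}

\section{Approximating families: examples}

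Under CH, approximating families come from the argument of Engelking and Kar\l owicz \cite{ek}. Definition~\ref{approxdefinition} asks us to approximate only one injection on each set, and this is what allows a family to survive the addition of many reals.

\begin{theorem}
\label{innertheorem}
Let $W$ be an inner model of ZFC and CH with $\gw_1^W=\gw_1$, and let $\lambda\leq(2^{\aleph_1})^W$ be an ordinal. Suppose that every subset of $\lambda$ of size at most $\aleph_1$ is contained in a set $E'\in W$ with $|E'|^W\leq\aleph_1$. Then there is an approximating family for $\lambda$.
\end{theorem}

\begin{proof}
Work in $W$ first. Fix distinct functions $r_\zeta\colon\gw_1\to 2$ for $\zeta<\lambda$. For $\nu<\gw_1$ and a countable partial function $p$ from $2^\nu$ to $\gw_1$, let $a_{\nu,p}(\zeta)=p(r_\zeta\restriction\nu)$ if this is defined, and $a_{\nu,p}(\zeta)=0$ otherwise. By CH, the family $\cA$ of all these functions has size at most $\aleph_1$. Any countably many of the $r_\zeta$ have distinct restrictions to some $\nu<\gw_1$. Hence every countable partial function from $\lambda$ to $\gw_1$ extends to an element of $\cA$.

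Now work in $V$, and let $E\subset\lambda$ have size at most $\aleph_1$. Find a set $E'\in W$ with $E\subset E'\subset\lambda$ and an injection $\phi\colon E'\to\gw_1$ in $W$. Every countable subset of $E$ is contained in $\phi^{-1}\gb$ for some $\gb<\gw_1$. The restriction of $\phi$ to $\phi^{-1}\gb$ belongs to $W$ and is countable there, so it extends to an element of $\cA$. Thus $\phi\restriction E$ is as required.
\end{proof}

\begin{corollary}
\label{cccorollary}
Assume CH. Every $\aleph_2$-c.c.\ poset of size at most $2^{\aleph_1}$ which preserves $\aleph_1$ forces that there is a hereditarily normal Dowker space of size $\aleph_1$.
\end{corollary}

\begin{proof}
Let $\lambda=2^{\aleph_1}$. There are $\lambda^{\aleph_1}=\lambda$ many nice names for subsets of $\gw_1$, so $2^{\aleph_1}=\lambda$ holds in the extension. The chain condition gives the covering hypothesis of Theorem~\ref{innertheorem}, with the ground model as $W$. Apply Theorem~\ref{maintheorem} in the extension.
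\end{proof}

\noindent This applies to every $\aleph_2$-c.c.\ proper iteration of size $\aleph_2$ over a model of CH, no matter which fragment of PFA the iteration is designed to force.

\begin{corollary}
\label{macorollary}
Assume GCH and let $\kappa\geq\aleph_2$ be regular. There is a cardinal preserving extension in which Martin's Axiom holds, $\fc=\kappa$, and there is a hereditarily normal Dowker space of size $\aleph_1$.
\end{corollary}

\begin{proof}
Add $\kappa$ many Cohen subsets of $\gw_1$ with countable conditions. This preserves cardinals and CH, and forces $2^{\aleph_1}=\kappa^{<\kappa}=\kappa$. Then force Martin's Axiom and $\fc=\kappa$ with the usual c.c.c.\ poset of size $\kappa$, and apply Corollary~\ref{cccorollary} to this second step.
\end{proof}

\begin{corollary}
\label{lcorollary}
If $2^{\aleph_1}=\aleph_2$ and $\gw_2$ is not inaccessible in $L$, then there is a hereditarily normal Dowker space of size $\aleph_1$.
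\end{corollary}

\begin{proof}
In $L$, the ordinal $\gw_2$ is the successor of some cardinal $\mu$. Choose $A\subset\gw_1$ coding a bijection between $\gw_1$ and $\mu$ together with an enumeration of each countable ordinal. The model $W=L[A]$ computes $\gw_1$ and $\gw_2$ correctly, and it satisfies CH. Every subset of $\gw_2$ of size $\aleph_1$ is contained in an ordinal below $\gw_2$, and that ordinal has size at most $\aleph_1$ in $W$. Apply Theorem~\ref{innertheorem} with $\lambda=\gw_2$, and then Theorem~\ref{maintheorem}.
\end{proof}

\begin{question}
Does every c.c.c.\ extension of a model of GCH contain a Dowker space of size $\aleph_1$?
\end{question}

\section{Towers}
\label{towersection}

The second construction has no cardinal arithmetic hypothesis. Normality will hold because there are no two disjoint uncountable closed sets, so that only countable pieces of the space need uniformization.

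\begin{theorem}
\label{filtertheorem}
Suppose that $\fp=\aleph_1$. There are filters $F_\gd$ on $\gw_1$, for countable limit ordinals $\gd$, such that
\begin{enumerate}
\item $F_\gd$ contains the interval $(\eps,\gd)$ for every $\eps<\gd$;
\item for every $\gb<\gw_1$ there are pairwise disjoint sets $R^\gb_\gg\in F_\gg$, indexed by the limit ordinals $\gg<\gb$;
\item for every uncountable $A\subset\gw_1$ there are club many $\gd$ such that $A$ meets every element of $F_\gd$.
\end{enumerate}
\end{theorem}

\begin{proof}
By a theorem of Rothberger (see \cite{blass}), $\fp=\aleph_1$ yields a tower $\langle T_\gb\colon\gb<\gw_1\rangle$. This is a $\subset^*$-decreasing sequence of infinite subsets of $\gw$ such that no infinite set is almost contained in all of them. Fix also pairwise almost disjoint infinite sets $D_\gb\subset\gw$ for $\gb<\gw_1$. For $\ga<\gg$, find the least $d\in D_\gg$ with $h_d(\ga,\gg)=1$, and define the \emph{label} $\ell_\gg(\ga)=|D_\gg\cap d|$. If there is no such $d$, the label is undefined.

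We will define sets $Q_\gg\subset\gg$ for limit $\gg$, on which $\ell_\gg$ is defined. The filter $F_\gg$ will be generated by the sets
$$S_\gg(\gb,\eps,N)=\{\ga\in Q_\gg\colon\ga>\eps\text{ and }\ell_\gg(\ga)\in T_\gb\setminus N\}$$
for $\gb<\gw_1$, $\eps<\gg$ and $N\in\gw$. These sets form a downward directed family, and item (1) is automatic.

By recursion on $\gb<\gw_1$ we choose, for each limit $\gg<\gb$, an ordinal $\eps_\gb(\gg)<\gg$ and numbers $N_\gb(\gg)$ and $d_\gb(\gg)$. We then put
$$R^\gb_\gg=S_\gg(\gb,\eps_\gb(\gg),N_\gb(\gg)).$$
At stage $\gb$, list the ordinals below $\gb$ without repetition as $\xi_0,\xi_1,\dots$, in order type at most $\gw$, and treat the limit ordinals in this order. For $\gg=\xi_j$ we require:
\begin{itemize}
\item[(a)] if $i<j$ and $\xi_i<\gg$, then $\eps_\gb(\gg)\geq\xi_i$;
\item[(b)] if $i<j$ and $\xi_i>\gg$, then $R^\gb_\gg\subset R^{\xi_i}_\gg$;
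\item[(c)] $d_\gb(\gg)\in D_\gg\setminus D_\gb$, and it differs from all numbers $d_\gb(\xi_i)$ chosen for $i<j$;
\item[(d)] $N_\gb(\gg)\geq j$ and $N_\gb(\gg)>|D_\gg\cap d_\gb(\gg)|$.
\end{itemize}
Item (c) can be met since $D_\gg\setminus D_\gb$ is infinite. The other items hold once $\eps_\gb(\gg)$ and $N_\gb(\gg)$ are large enough; for (b), use $T_\gb\subset^*T_{\xi_i}$. Finally, if $\gb$ is a limit ordinal, let
$$Q_\gb=\{\ga<\gb\colon\ell_\gb(\ga)\text{ is defined}\}\setminus\bigcup_{\gg<\gb}R^\gb_\gg.$$
This completes the construction. The following claim gives item (2).

\begin{claim}
\label{disjointclaim}
If $\gg<\gg'<\gb$ and $\gg,\gg'$ are limit ordinals, then $R^\gb_\gg\cap R^\gb_{\gg'}=\emptyset$.
\end{claim}

\begin{proof}
If $\gg$ precedes $\gg'$ in the list at stage $\gb$, then $R^\gb_{\gg'}$ lies above $\gg$ by (a), while $R^\gb_\gg\subset\gg$. Otherwise $R^\gb_\gg\subset R^{\gg'}_\gg$ by (b). The latter set is disjoint from $Q_{\gg'}$, which contains $R^\gb_{\gg'}$.
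\end{proof}

For item (3), we must show that an uncountable set is not swallowed by the sets $R^\gd_\gg$ removed at stage $\gd$. We will split the ordinals $\gg$ at a suitable $\nu<\gd$. Those at or above $\nu$ are handled by Theorem~\ref{networktheorem}, and those below $\nu$ by the maximality of the tower.

\begin{claim}
\label{keyclaim}
Let $A\subset\gw_1$ be uncountable and $\eps<\gw_1$. There is $\eta<\gw_1$ such that for every countable limit ordinal $\gd>\eta$ and every $n\in\gw$, some $\ga\in A\cap Q_\gd$ satisfies $\ga>\eps$ and $\ell_\gd(\ga)=n$.
\end{claim}

\begin{proof}
Let $\nu>\eps$ and $\Sigma$ be given by Theorem~\ref{networktheorem}. Define a partial function $\ell^*$ on $\nu$ by setting $\ell^*(\ga)=\ell_\gg(\ga)$ if $\ga\in R^\nu_\gg$. This is unambiguous by Claim~\ref{disjointclaim}.

The function $\ell^*$ is finite-to-one on each $\gs\in\Sigma$. Indeed, by (d) a given value can arise from only finitely many $\gg<\nu$, and each set $R^\nu_\gg\subset\gg$ has finite intersection with $\gs$. So either $\ell^*$ is defined at only finitely many points of $\gs$, or it maps $\gs$ onto an infinite set, which is not almost contained in $T_\gd$ once $\gd$ is large enough. As $\Sigma$ is countable, there is $\eta>\nu$ such that for every $\gd>\eta$ and every $\gs\in\Sigma$,
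\begin{equation}
\label{escape}
\text{for infinitely many }\ga\in\gs,\ \ell^*(\ga)\text{ is undefined or lies outside }T_\gd.
\end{equation}

Fix a limit ordinal $\gd>\eta$ and $n\in\gw$. Let $\Gamma$ be the set of all limit ordinals $\gg\in[\nu,\gd)$ with $\eps_\gd(\gg)<\nu$. By (a), no element of $\Gamma$ comes after $\nu$ in the list at stage $\gd$, so $\Gamma$ is finite. Consider these demands on an ordinal $\ga<\nu$:
\begin{itemize}
\item $h_{d_\gd(\gg)}(\ga,\gg)=1$ for each $\gg\in\Gamma$;
\item $h_d(\ga,\gd)=0$ for the first $n$ elements $d$ of $D_\gd$, and $h_d(\ga,\gd)=1$ for the next element $d$ of $D_\gd$.
\end{itemize}
By (c), no coloring $h_d$ occurs twice among them. Hence there is $\gs\in\Sigma$ such that all but finitely many $\ga\in\gs$ satisfy all the demands.

By (b), the inclusion $R^\gd_\gg\subset R^\nu_\gg$ holds for all but finitely many limit ordinals $\gg<\nu$. Use \eqref{escape} to choose $\ga\in\gs$ which satisfies the demands, lies above $\eps$ and above the finitely many exceptional $\gg$, and has $\ell^*(\ga)$ undefined or outside $T_\gd$. Then $\ell_\gd(\ga)=n$. To see that $\ga\in Q_\gd$, we check that $\ga\notin R^\gd_\gg$ for each limit ordinal $\gg<\gd$.
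\begin{itemize}
\item If $\gg\in\Gamma$, then $\ell_\gg(\ga)\leq|D_\gg\cap d_\gd(\gg)|<N_\gd(\gg)$, by the first demand and (d).
\item If $\gg\geq\nu$ and $\gg\notin\Gamma$, then $\ga<\nu\leq\eps_\gd(\gg)$.
\item If $\gg<\nu$ and $\ga\in R^\gd_\gg$, then $\gg>\ga$, so $\gg$ is not exceptional. Hence $\ga\in R^\nu_\gg$ and $\ell^*(\ga)=\ell_\gg(\ga)\in T_\gd$, contrary to the choice of $\ga$.
\end{itemize}
This proves the claim.
\end{proof}

Let $A$ be uncountable, and write $\eta(\eps)$ for the ordinal given by Claim~\ref{keyclaim}. The limit ordinals $\gd$ closed under the function $\eta$ form a club. For such a $\gd$ and any generator $S_\gd(\gb,\eps,N)$ of $F_\gd$, apply the claim with some $n\in T_\gb\setminus N$. The resulting ordinal belongs to $A\cap S_\gd(\gb,\eps,N)$. This proves item (3).
\end{proof}

\begin{theorem}
\label{towertheorem}
If $\fp=\aleph_1$, then there is a locally countable Dowker space of size $\aleph_1$ and countable extent.
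\end{theorem}

\begin{proof}
Take the filters of Theorem~\ref{filtertheorem}, and let $F_\gd$ be the improper filter when $\gd$ is not a limit ordinal. This is a filter system $\cF$ on $\gw_1$. Let $X=X(\cF)$.

By item (1), each set $X_\gb=(\gb+1)\times\gw$ is clopen, so $X$ is locally countable. The subspace $X_\gb$ is the space associated with the restrictions of the filters $F_\gg$, for $\gg\leq\gb$, to the set $\gb+1$. Every function $f\colon\gb+1\to 2$ is uniformized by any function taking the constant value $f(\gg)$ on $R^{\gb+1}_\gg$ for each limit $\gg\leq\gb$. Such a function exists by item (2). So $X_\gb$ is normal by Theorem~\ref{normaltheorem}.

By item (3), $\partial A$ contains a club whenever $A\subset\gw_1$ is uncountable. Hence, if $C\subset X$ is closed and uncountable, then $C_n$ contains a club for all sufficiently large $n$. In particular $C$ is not a discrete subspace, so $X$ has countable extent. Moreover, any two uncountable closed sets intersect. Given two disjoint closed sets, one of them is therefore contained in some $X_\gb$. As $X_\gb$ is clopen and normal, the two sets can be separated. Thus $X$ is normal.

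Finally, discrete subsets of $\gw_1$ in the sense of Section~\ref{spacesection} are nonstationary, again by item (3). So $X$ is a Dowker space by Theorem~\ref{dowkertheorem}.
\end{proof}

\begin{corollary}
Each of $2^{\aleph_0}<2^{\aleph_1}$, $\fb=\aleph_1$ and $\mathfrak{s}=\aleph_1$ implies that there is a Dowker space of size $\aleph_1$.
\end{corollary}

\begin{proof}
If $\fp>\aleph_1$, then $2^{\aleph_1}=\fc$ and $\fb,\mathfrak{s}>\aleph_1$ \cite{blass}.
\end{proof}

\section{Forcing axioms}

We can now say what a model refuting Rudin's conjecture would have to look like.

\begin{theorem}
\label{lowerboundtheorem}
Suppose that there is no Dowker space of size $\aleph_1$. Then
\begin{enumerate}
\item $\fp>\aleph_1$ and $2^{\aleph_0}=2^{\aleph_1}$;
\item either $\fc>\aleph_2$, or $\gw_2$ is inaccessible in $L$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{towertheorem} gives $\fp>\aleph_1$, and hence $2^{\aleph_1}=\fc$. If $\fc\leq\aleph_2$, then $2^{\aleph_1}=\aleph_2$, and Corollary~\ref{lcorollary} shows that $\gw_2$ is inaccessible in $L$.
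\end{proof}

The rest of the section concerns the limits of the two constructions. The P-ideal dichotomy PID \cite{todorcevic:pid} is the following statement about P-ideals $I$ of countable subsets of a set $X$ which contain all finite sets: either some uncountable set has all of its countable subsets in $I$, or $X$ is a countable union of sets having no infinite subset in $I$.

\begin{theorem}
\label{pidtheorem}
Assume PID. The following are equivalent:
\begin{enumerate}
\item $\fp=\aleph_1$;
\item there is a locally countable Dowker space of size $\aleph_1$ and countable extent.
\end{enumerate}
\end{theorem}

\begin{proof}
One direction is Theorem~\ref{towertheorem}. The other adapts Todorcevic's standard use of PID with $\fp>\aleph_1$ \cite{todorcevic:bsl}. Assume $\fp>\aleph_1$. Let $X$ be a locally countable regular Hausdorff space of size $\aleph_1$ and countable extent, with an increasing open cover $\langle U_n\colon n\in\gw\rangle$. For each $y\in X$ choose a countable, closed, bounded neighborhood $V_y$. Let $I$ consist of the countable sets having finite intersection with every $V_y$. Since $\fb\geq\fp>\aleph_1$, this is a P-ideal.

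An uncountable set with all of its countable subsets in $I$ would be closed and discrete. So PID gives $X=\bigcup_kX_k$, where no $X_k$ has an infinite subset in $I$. Every countable set $a\subset X_k$ is covered by finitely many of the sets $V_y$. Otherwise, all finite intersections of the $\aleph_1$ many sets $a\setminus V_y$ would be infinite, and $\fp>\aleph_1$ would provide an infinite subset of $a$ in $I$. Consequently, countable subsets of $X_k$ have bounded closure.

If the closure of $X_k$ were unbounded, we could choose points $y_n\in\overline{X_k}\setminus U_n$. All of them would lie in the closure of the countable set $X_k\cap\bigcup_nV_{y_n}$, which is impossible. Thus $X$ is a countable union of bounded closed sets, and it is not a Dowker space.
\end{proof}

\noindent The forcing axiom YPFA for Y-proper posets implies PID and $\fp>\aleph_1$ \cite{cz}. It therefore excludes all spaces of the kind built in Section~\ref{towersection}. Approximating families are excluded by PFA, which also implies $\fp>\aleph_1$:

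\begin{theorem}
\label{pfatheorem}
If there is an approximating family for $\gw_2$, then there is either a tree of height and size $\aleph_1$ with more than $\aleph_1$ many uncountable branches, or an $\gw_2$-Aronszajn tree. In particular, under PFA there is no approximating family for $2^{\aleph_1}$.
\end{theorem}

\begin{proof}
Let $\cA$ be the family, and suppose that there is no tree of the first kind. For $\gg<\gw_2$ let $\phi_\gg\colon\gg\to\gw_1$ be an injection as in Definition~\ref{approxdefinition}. Fix $\ga\in[\gw_1,\gw_2)$, and write $\ga$ as a strictly increasing union of countable sets $Z_\nu$ for $\nu<\gw_1$. The functions $a\restriction Z_\nu$, for $a\in\cA$ and $\nu<\gw_1$, form a tree of height and size $\aleph_1$. Distinct functions $\phi_\gg\restriction\ga$, for $\gg\geq\ga$, determine distinct uncountable branches of this tree, so there are at most $\aleph_1$ of them. Thus the tree $\{\phi_\gg\restriction\ga\colon\ga\leq\gg<\gw_2\}$ has levels of size at most $\aleph_1$. It has no cofinal branch, since such a branch would inject $\gw_2$ into $\gw_1$.

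An approximating family for $2^{\aleph_1}$ restricts to one for $\gw_2$, and PFA implies that neither kind of tree exists \cite{baumgartner}.
\end{proof}

\begin{question}
Does YPFA, or PFA, imply that there is no Dowker space of size $\aleph_1$?
\end{question}

\begin{question}
If there is no Dowker space of size $\aleph_1$, must there be an inner model with an inaccessible cardinal, regardless of the size of the continuum?
\end{question}

\begin{thebibliography}{99}

\bibitem{balogh}
Zolt\'an Balogh.
\newblock A small Dowker space in ZFC.
\newblock {\em Proc. Amer. Math. Soc.}, 124:2555--2560, 1996.

\bibitem{baumgartner}
James E. Baumgartner.
\newblock Applications of the proper forcing axiom.
\newblock In {\em Handbook of Set-Theoretic Topology}, pages 913--959. North-Holland, 1984.

\bibitem{bell}
Murray G. Bell.
\newblock On the combinatorial principle $P(\fc)$.
\newblock {\em Fund. Math.}, 114:149--157, 1981.

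\bibitem{blass}
Andreas Blass.
\newblock Combinatorial cardinal characteristics of the continuum.
\newblock In {\em Handbook of Set Theory}, pages 395--489. Springer, 2010.

\bibitem{decaux}
Peter de Caux.
\newblock A collectionwise normal weakly $\theta$-refinable Dowker space which is neither irreducible nor realcompact.
\newblock {\em Topology Proc.}, 1:67--77, 1976.

\bibitem{cz}
David Chodounsk\'y and Jind\v rich Zapletal.
\newblock Why Y-c.c.
\newblock {\em Ann. Pure Appl. Logic}, 166:1123--1149, 2015.

\bibitem{dowker}
C. H. Dowker.
\newblock On countably paracompact spaces.
\newblock {\em Canad. J. Math.}, 3:219--224, 1951.

\bibitem{pspace}
{\em A Dowker $P$-space of cardinality $\aleph_2$ in ZFC}.
\newblock Preprint, arXiv:2612.09821, 2026.

\bibitem{ek}
Ryszard Engelking and Monika Kar\l owicz.
\newblock Some theorems of set theory and their topological consequences.
\newblock {\em Fund. Math.}, 57:275--285, 1965.

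\bibitem{jech}
Thomas Jech.
\newblock {\em Set Theory}.
\newblock Third millennium edition. Springer, 2003.

\bibitem{jkr}
Istv\'an Juh\'asz, Kenneth Kunen, and Mary Ellen Rudin.
\newblock Two more hereditarily separable non-Lindel\"of spaces.
\newblock {\em Canad. J. Math.}, 28:998--1005, 1976.

\bibitem{kojmanshelah}
Menachem Kojman and Saharon Shelah.
\newblock A ZFC Dowker space in $\aleph_{\gw+1}$: an application of pcf theory to topology.
\newblock {\em Proc. Amer. Math. Soc.}, 126:2459--2465, 1998.

\bibitem{moore}
Justin Tatch Moore.
\newblock A solution to the L space problem.
\newblock {\em J. Amer. Math. Soc.}, 19:717--736, 2006. Section numbers refer to arXiv:math/0501524.

\bibitem{peng}
Yinhe Peng.
\newblock Fragments of Martin's axiom.
\newblock Preprint, arXiv:2510.21496, 2025.

\bibitem{rinotshalev}
Assaf Rinot and Roy Shalev.
\newblock A guessing principle from a Souslin tree, with applications to topology.
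\newblock {\em Topology Appl.}, 323:108296, 2023.

\bibitem{rst}
Assaf Rinot, Roy Shalev, and Stevo Todorcevic.
\newblock A new small Dowker space.
\newblock {\em Period. Math. Hungar.}, 88:102--117, 2024.

\bibitem{rudin:suslin}
Mary Ellen Rudin.
\newblock Countable paracompactness and Souslin's problem.
\newblock {\em Canad. J. Math.}, 7:543--547, 1955.

\bibitem{rudin:zfc}
Mary Ellen Rudin.
\newblock A normal space $X$ for which $X\times I$ is not normal.
\newblock {\em Fund. Math.}, 73:179--186, 1971.

\bibitem{rudin:twoproblems}
Mary Ellen Rudin.
\newblock Two problems of Dowker.
\newblock {\em Proc. Amer. Math. Soc.}, 91:155--158, 1984.

\bibitem{rudin:conjectures}
Mary Ellen Rudin.
\newblock Some conjectures.
\newblock In {\em Open Problems in Topology}, pages 183--193. North-Holland, 1990.

\bibitem{todorcevic:partitions}
Stevo Todorcevic.
\newblock {\em Partition Problems in Topology}, volume 84 of {\em Contemporary Mathematics}.
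\newblock American Mathematical Society, 1989.

\bibitem{todorcevic:pid}
Stevo Todorcevic.
\newblock A dichotomy for P-ideals of countable sets.
\newblock {\em Fund. Math.}, 166:251--267, 2000.

\bibitem{todorcevic:bsl}
Stevo Todorcevic.
\newblock Combinatorial dichotomies in set theory.
\newblock {\em Bull. Symbolic Logic}, 17:1--72, 2011.

\bibitem{watson}
Stephen Watson.
\newblock A construction of a Dowker space.
\newblock {\em Proc. Amer. Math. Soc.}, 109:835--841, 1990.

\bibitem{weiss}
William Weiss.
\newblock Small Dowker spaces.
\newblock {\em Pacific J. Math.}, 94:485--492, 1981.

\end{thebibliography}

\end{document}
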